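\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{abstract}
Haxell's theorem states that a graph of maximum degree $\Delta$, whose vertices are partitioned into blocks of size at least $2 \Delta$, has an independent transversal. The constant $2$ is optimal. Parallel algorithms for this problem have relied on the Lov\'{a}sz Local Lemma, and need blocks of size about $4 \Delta$. Blocks of size $(2+\eps) \Delta$ have been handled by a sequential search through alternating trees, whose runtime has an exponent depending on $\eps$.

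We show that the optimal constant can be reached in parallel. For blocks of size $(2+\eps) \Delta$, we find an independent transversal deterministically in $\poly(\log n, 1/\eps)$ time with polynomially many processors. With randomness, the total work is nearly linear in the size of the graph, and the algorithm also runs in $\poly(\log n, 1/\eps)$ rounds of the CONGEST model. The parallel algorithms match the weighted theorem of Aharoni, Berger \& Ziv with no loss in weight. They use a random walk in a linear relaxation, from which the constraints of a maximal independent set have been dropped.

As an application, we get an NC algorithm for strong coloring with $(3+\eps) \Delta$ colors.
\end{abstract}

\title[Parallel algorithms for Haxell's theorem]{Algorithms for Haxell's theorem: parallel, distributed, and nearly linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

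\section{Introduction}
Let $G = (V,E)$ be a graph with $n$ vertices, $m$ edges and maximum degree $\Delta$, and let $\mathcal V$ be a partition of $V$ into \emph{blocks}. An \emph{independent transversal (IT)} is an independent set with one vertex in every block. This is the general form of a constraint satisfaction problem with pairwise constraints: blocks are variables, vertices are their possible values, and edges are forbidden pairs. List coloring is a familiar special case.

Bollob\'{a}s, Erd\H{o}s \& Szemer\'{e}di \cite{bes} asked how large the block size $b$ must be, in terms of $\Delta$, to force an IT. The Lov\'{a}sz Local Lemma (LLL) shows that a linear bound suffices \cite{alon}, and its cluster-expansion form gives $b \geq 4 \Delta$ \cite{bissacot}. Haxell \cite{hax95, hax01} proved that $b \geq 2 \Delta$ is enough, and Szab\'{o} \& Tardos \cite{szabo} showed that $2 \Delta - 1$ is not.

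There is also a fractional, weighted form of Haxell's theorem. A \emph{fractional transversal} is a vector $x \in [0,1]^V$ whose entries sum to one on every block. Its \emph{load} is
$$
\max_{v \in V} \sum_{u \in N(v)} x_u.
$$
For instance, the uniform vector on blocks of size $b$ has load $\Delta/b$. A theorem of Aharoni, Berger \& Ziv \cite{abz} implies that if $x$ has load at most $1/2$, then for any vertex weights $w$ there is an IT of weight at least $\ip{w}{x}$.

\subsection{Algorithms for independent transversals}
Previous algorithms come in two families. The first is based on the Moser--Tardos algorithm for the LLL \cite{mt}. These algorithms are fast and can be parallelized. Harris \cite{harris-lop} gave a randomized algorithm for $b \geq 4 \Delta - 1$, which runs in polylogarithmic parallel time when $\Delta$ is polylogarithmic. Later, Harris \cite{harris} gave a deterministic $NC^2$ algorithm for $b \geq (4+\eps) \Delta$ and constant $\eps$; for non-negative weights it achieves nearly half of the average weight $w(V)/b$. There is a natural barrier here. The usual LLL argument only looks at the average degree within each block, and for that parameter the constant $4$ is optimal \cite{gktw}.

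The second family follows Haxell's proof, which grows an alternating tree. Building on work of Annamalai \cite{annamalai}, Graf \& Haxell \cite{gh} handled $b \geq 2 \Delta + 1$ in polynomial time for fixed $\Delta$. Graf, Harris \& Haxell \cite{ghh} extended this to weighted ITs with $b \geq (2+\eps) \Delta$ for fixed $\eps$, and their algorithm was derandomized in \cite{harris}. These algorithms add one block at a time, and the exponent of their runtime grows as $\eps \rightarrow 0$.

Thus one has had to choose between a fast algorithm and a good constant. In particular, the sequential and parallel results of \cite{harris} differ by a factor of two in the block size and in the weight.

\subsection{Our contribution and overview}
We give one algorithm which is fast and reaches the optimal constant. It has parallel and distributed implementations.

\bigskip

\noindent \textbf{Parallel algorithms.} The following is our main result.
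\begin{theorem}
\label{main-thm}
Given a fractional transversal $x$ of load at most $1/2 - \eps$ and vertex weights $w$, we can find an independent transversal of weight at least $\ip{w}{x}$ by either of the following:
\begin{enumerate}
\item a deterministic algorithm with $\poly(\log n, 1/\eps)$ time and $\poly(n, 1/\eps)$ processors;
\item a zero-error randomized algorithm with $\poly(\log n, 1/\eps)$ expected time and with expected work $(m+n) \poly(\log n, 1/\eps)$.
\end{enumerate}
\end{theorem}

Taking $x$ to be uniform on each block gives:
\begin{corollary}
\label{main-cor}
Suppose the blocks have size $b \geq (2+\eps) \Delta$, where $\eps \geq 1/\polylog(n)$. Then an independent transversal of weight at least $w(V)/b$ can be found in NC, and also in expected sequential time $(m+n) \polylog(n)$.
\end{corollary}
For graphs of polylogarithmic degree this covers all $b \geq 2 \Delta + 1$, which is within one vertex of the existential bound.

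\bigskip

\noindent \textbf{A distributed algorithm.} Regard the vertices as processors. They communicate along the edges of $G$, and each block has a leader which is linked to its other members. In the CONGEST model, a link carries $O(\log n)$ bits per round. We assume the processors know $n$ and $\eps$.
\begin{theorem}
\label{dist-thm}
Given a fractional transversal of load at most $1/2 - \eps$, a randomized CONGEST algorithm finds an independent transversal in $\poly(\log n, 1/\eps)$ rounds with probability $1 - O(1/n)$.
\end{theorem}

\bigskip

\noindent \textbf{A linear relaxation.} Our algorithms use neither resampling nor alternating trees. To explain the idea, suppose $b > 2 \Delta$ and give each vertex a mass $y_v = 1$. We move mass around, keeping the total in each block equal to $b$ and deleting vertices whose mass reaches zero. We also maintain a maximal independent set $I$ of the remaining graph. For the remaining vertices $u$ \emph{outside} $I$, we preserve the inequality
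\begin{equation}
\label{key-eqn}
\Delta y_u + \sum_{v \in N(u)} y_v \leq 2 \Delta.
\end{equation}

Consider a vertex $v \in I$ which still has a neighbor. Each neighbor has mass at most $2 - y_v/\Delta$, so $v$ and its neighbors together have mass at most $2 \Delta$. This is less than the mass of a block. Since $I$ is maximal, it must therefore have more vertices than there are blocks, unless what remains is already an IT. In other words, there are more variables than constraints, and we can keep moving.

In fact there is a large surplus of variables, and this is what allows a parallel algorithm. We take a random walk in the subspace which preserves all the constraints, so that mass moves throughout the graph at once. We do not even need to project onto this subspace exactly. A polynomial of polylogarithmic degree in the constraint matrix is accurate enough, and it can be evaluated by local communication. For the deterministic algorithm, we pick the steps from a distribution fooling logspace statistical tests, a method of Nisan \cite{nisan} and Sivakumar \cite{sivakumar} which was applied to the LLL in \cite{harris}.

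The strategy of dropping constraints and counting dimensions is due to Beck \& Fiala \cite{bf}. Rounding by a constrained random walk is due to Bansal \cite{bansal} and Lovett \& Meka \cite{lm}. Our task is to find a relaxation of the IT problem to which these methods apply, namely Eq.~(\ref{key-eqn}) together with the rule for dropping it, and to show that the resulting walk finishes quickly.

\subsection{Applications}
A \emph{strong coloring} of a graph with blocks of size $b$ is a partition of its vertices into $b$ independent transversals. In \cite{harris}, a strong coloring is found sequentially when $b \geq (3+\eps) \Delta$, and in NC when $b \geq (5+\eps) \Delta$, for constant $\eps$. In Section~\ref{strong-sec} we close this gap as well.
\begin{theorem}
\label{strong-thm}
If the blocks have size $b \geq (3+\eps) \Delta$, then a strong coloring can be found within either of the complexity bounds of Theorem~\ref{main-thm}.
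\end{theorem}

Since our runtime is polynomial in $1/\eps$, we may also take $\eps$ to be inverse-polynomial. As a by-product, we get a sequential polynomial-time algorithm for ITs with blocks of size exactly $2 \Delta$ (Corollary~\ref{exact-cor}). See \cite{mtw} for a recent discussion of the obstacle which alternating trees meet there.

\subsection{Limitations of our approach}
Several natural questions are beyond the reach of this paper.
\begin{enumerate}
\item \textbf{The exact threshold in parallel.} We do not obtain an NC algorithm for $b = 2 \Delta$. Such an algorithm could not be local: for $\Delta = 1$ and $b = 2$, the problem includes orienting a cycle consistently.
\item \textbf{Exponents.} The polynomials in $\log n$ and $1/\eps$ have large degree, which we have not tried to optimize. For $b \geq (4+\eps) \Delta$ the algorithm of \cite{harris} has smaller depth. Our near-linear work bound needs randomness.
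\item \textbf{Other criteria.} Haxell's theorem has a more general form in terms of dominating sets, which is treated in \cite{gh} for graphs without large induced stars. There are also spectral criteria \cite{abm}. We do not cover either of these.
\item \textbf{Strong coloring.} We do not reach the existential bound $(11/4 + o(1)) \Delta$ of \cite{hax08}, or the conjectured bound $2 \Delta$.
\end{enumerate}

\subsection{Notation and conventions}
We write $N(v)$ for the neighborhood of $v$, and $N[v] = N(v) \cup \{v \}$. For a vector $y$ and a set $S$, we write $y(S) = \sum_{v \in S} y_v$. The symbol $\| \cdot \|$ denotes the Euclidean norm of a vector or the spectral norm of a matrix. Logarithms are in base two, and we assume $n \geq 3$. A partition is \emph{$b$-regular} if all its blocks have size $b$. The input numbers $\eps$ and $x_v$ are rationals, and the weights $w_v$ are integers, all with $O(\log n)$ bits.

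Parallel algorithms run on an EREW PRAM, and \emph{work} is the total number of operations. To treat our two complexity bounds together, we call a task \emph{$s$-fast} if it has both
\begin{itemize}
\item a deterministic algorithm with $\poly(s, \log n)$ time and $\poly(s,n)$ processors, and
\item a zero-error randomized algorithm with expected time $\poly(s, \log n)$ and expected work $(m+n) \poly(s, \log n)$.
\end{itemize}
By Luby \cite{luby}, finding a maximal independent set is $1$-fast. It also takes $O(\log n)$ rounds in CONGEST, with failure probability $n^{-c}$ for any chosen constant $c$.

\section{Background on sign vectors and statistical tests}
\label{sign-sec}
Apart from maximal independent sets, we use randomness only to choose vectors of signs. In this section we record what we need from them. Define
$$
\lambda = \lceil 8 \sqrt{\log n} \, \rceil.
$$

\begin{definition}
Let $A$ be a set with $|A| \leq n$. A \emph{test family} is a list of at most $3n$ vectors $a \in \mathbb Q^A$, each with $\| a \| \leq 1$. A vector $g \in \{-1, 1 \}^A$ is \emph{flat} if $| \ip{a}{g} | \leq \lambda$ for every test $a$. A distribution on $\{-1,1 \}^A$ is \emph{admissible} if
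$$
\Pr( \text{$g$ is not flat} ) \leq n^{-10} \qquad \text{and} \qquad \bigl| \bE[ g_u g_v ] \bigr| \leq n^{-10} \quad \text{for all $u \neq v$.}
$$
\end{definition}

\begin{lemma}
\label{sign-lem}
For any test family, the uniform distribution is admissible. Furthermore, if the entries of the tests have $s$ bits, then an admissible distribution with support size $\poly(n)$ can be constructed deterministically in $\poly(s, \log n)$ time with $\poly(s,n)$ processors.
\end{lemma}

This is a routine use of automata-fooling, and the proof appears in Appendix~\ref{sign-app}. In particular, finding a flat vector is $s$-fast whenever the tests have $O(m+n)$ non-zero entries in total. Note also that $g$ is flat if and only if $-g$ is flat.

\section{The linear relaxation}
\label{relax-sec}
In this section and the next, $\Delta \geq 1$ is an integer upper bound on the degrees of $G$, the partition is $b$-regular with
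$$
b \geq 2 \Delta + 1,
$$
and $n$ is any upper bound on $|V|$. In particular $n \geq b \geq 3$. The walk will only preserve its constraints approximately, so we allow an error
$$
\delta = \frac{1}{4b}.
$$

Given $y \in \mathbb R^V$, we call a vertex $v$ \emph{live} if $y_v > 0$ and \emph{dead} otherwise, and we let $U$ be the set of live vertices. A \emph{state} is a pair $(y, I)$, where $I$ is a maximal independent set of the induced subgraph $G[U]$. The vertices of $U \setminus I$ are \emph{bound}. A live vertex is \emph{isolated} if it has no live neighbor; by maximality, every isolated vertex is in $I$.

\begin{definition}
A state $(y,I)$ is \emph{valid} if:
\begin{itemize}
\item[(V1)] $y_v \geq -\delta$ for every vertex $v$;
\item[(V2)] $| y(W) - b | \leq \delta$ for every block $W$;
\item[(V3)] $\Delta y_u + y(N(u)) \leq 2 \Delta + \delta$ for every bound vertex $u$.
\end{itemize}
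The sums here include the dead vertices.
\end{definition}

For the rest of this section we fix a valid state. The first observation is that, although the vertices of $I$ have no constraint (V3) of their own, their neighbors constrain them.

\begin{proposition}
\label{star-prop}
If $v \in I$ is not isolated, then $y( N[v] \cap U ) \leq b - \delta - 3/4$.
\end{proposition}
\begin{proof}
Let $D = 2 \Delta + (\Delta+1) \delta$, and let $u$ be a live neighbor of $v$. Since $I$ is independent, $u$ is bound. By (V1) we have $y(N(u)) \geq y_v - \Delta \delta$, so (V3) gives
$$
0 < y_u \leq (D - y_v)/\Delta.
$$
There are at most $\Delta$ such vertices $u$, and there is at least one, so $y(N[v] \cap U) \leq y_v + (D - y_v) = D$. Finally, $\Delta + 1 \leq 2 \Delta \leq b - 1$, and hence $D \leq (b-1)(1 + \delta) = b - \delta - 3/4$.
\end{proof}

We call a block \emph{finished} if it has exactly one live vertex.
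\begin{proposition}
\label{block-prop}
\begin{enumerate}
\item Each block $W$ has $b - \delta \leq y(W \cap U) \leq b + 1/4$ and $\sum_{v \in W} y_v^2 \leq 2 b^2$.
\item The live vertex of a finished block is isolated. In particular, if all blocks are finished then $U$ is an independent transversal.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By (V2) the block has a live vertex. So it has at most $b-1$ dead vertices, each with mass in $[-\delta, 0]$. Together with (V2), this gives the bounds on $y(W \cap U)$. Then $\sum_{v \in W} y_v^2 \leq (b+1/4)^2 + b \delta^2 \leq 2 b^2$.

(2) By maximality of $I$, a live vertex which is not isolated belongs to $N[v]$ for some non-isolated $v \in I$. Its mass is then less than $b - \delta$ by Proposition~\ref{star-prop}. By part (1), it cannot be the only live vertex of its block.
\end{proof}

Let $k$ be the number of unfinished blocks, and let $A$ be the set of live vertices in those blocks. These are the vertices which the walk will move. We identify $\mathbb R^A$ with the vectors in $\mathbb R^V$ which vanish outside $A$. The \emph{constraint matrix} $B$ has columns indexed by $A$. It has a row for each unfinished block $W$ and a row for each bound vertex $u$, given by
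$$
(B h)_W = h(W), \qquad (B h)_u = \Delta h_u + h(N(u)).
$$

\begin{lemma}
\label{dim-lem}
We have $\| B \| \leq b$ and $\dim \ker B \geq k/(2 b^2)$.
\end{lemma}
\begin{proof}
The entries of $B$ are non-negative. Its row sums are at most $\max \{b, 2 \Delta \} = b$, and its column sums are at most $1 + 2 \Delta \leq b$. This implies $\| B \| \leq b$.

By Proposition~\ref{block-prop}(2), all non-isolated live vertices are in $A$. So the bound vertices are precisely those of $A \setminus I$, and $B$ has $k + |A| - |A \cap I|$ rows. It remains to show that $|A \cap I| - k \geq k/(2 b^2)$.

Let $I'$ be the set of non-isolated vertices of $I$. Write $k = k_0 + k_1 + k_2$, where $k_0$, $k_1$ and $k_2$ count the unfinished blocks with no isolated vertex, exactly one, and at least two, respectively. Then $|A \cap I| \geq |I'| + k_1 + 2 k_2$, that is,
\begin{equation}
\label{count-eqn}
|A \cap I| - k \geq (|I'| - k_0) + k_2.
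\end{equation}

The sets $N[v] \cap U$ for $v \in I'$ cover all the non-isolated live vertices. We use this twice. First, comparing masses by Propositions~\ref{star-prop} and~\ref{block-prop}(1) gives $k_0 (b - \delta) \leq |I'| (b - \delta - 3/4)$, and so
$$
|I'| - k_0 \geq \frac{|I'|}{2b}.
$$
Second, an unfinished block has at least two live vertices, so each block counted by $k_0$ or $k_1$ has a non-isolated one. Hence $k_0 + k_1 \leq (\Delta+1) |I'| \leq b |I'|$. Thus the right-hand side of Eq.~(\ref{count-eqn}) is at least $(k_0 + k_1)/(2 b^2) + k_2 \geq k/(2 b^2)$.
\end{proof}

\section{The basic parallel algorithm}
\label{walk-sec}
We now give an algorithm whose runtime is polynomial in $b$ and $\log n$. It uses the parameters
$$
\tau = \frac{\delta}{\lambda}, \qquad \kappa = \frac{\tau^2}{16 b^4}, \qquad T = \frac{\lceil \log (32 n^2) \rceil}{\kappa}, \qquad R = b^2 T^2.
$$
Here $\tau$ is the step size, $\kappa$ is the rate of progress, and $T$ is the number of steps. The numbers $1/\kappa$, $T$ and $R$ are integers bounded by $\poly(b, \log n)$, and
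\begin{equation}
\label{T-eqn}
(1+\kappa)^T \geq 32 n^2.
\end{equation}

Consider a valid state with $k \geq 1$. In place of the projection onto $\ker B$, we use the matrix
$$
M = \bigl( \mathrm{Id} - b^{-2} B^{\top} B \bigr)^R.
$$

\begin{proposition}
\label{M-prop}
The matrix $M$ is symmetric, with $\| M \| \leq 1$, $\| B M \| \leq 1/T$ and $\tr(M^2) \geq k/(2 b^2)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{dim-lem}, each eigenvalue $\sigma$ of $b^{-2} B^{\top} B$ lies in $[0,1]$, and at least $k/(2b^2)$ of them are zero. The corresponding eigenvalue of $M$ is $(1-\sigma)^R$, which gives the bounds on $\| M \|$ and $\tr(M^2)$. The corresponding eigenvalue of $(BM)^{\top} BM$ is
\[
b^2 \sigma (1-\sigma)^{2R} \leq b^2 \sigma e^{-2 R \sigma} \leq b^2/R = 1/T^2. \qedhere
\]
\end{proof}

Thus the rows of $M$, together with the rows of $T B M$, form a test family. Throughout this section flatness refers to this family. Explicitly, $g$ is flat if the vector $h = M g$ satisfies
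\begin{equation}
\label{flat-eqn}
\| h \|_{\infty} \leq \lambda, \qquad \| B h \|_{\infty} \leq \lambda/T.
\end{equation}
We call $g$ \emph{good} if it is flat and $\| h \|^2 \geq k/(4 b^2)$.

\begin{proposition}
\label{good-prop}
If $g$ is drawn from an admissible distribution, then
$$
\bE \bigl[ \| M g \|^2 \, \mathbf 1_{\text{$g$ flat}} \bigr] \geq \frac{3k}{8 b^2} \qquad \text{and} \qquad \Pr( \text{$g$ is good} ) \geq \frac{1}{8 b^3}.
$$
\end{proposition}
\begin{proof}
The entries of $M^2$ have absolute value at most one, so $\bE \| M g \|^2 \geq \tr(M^2) - n^2 \cdot n^{-10}$. We always have $\| M g \|^2 \leq |A| \leq n$, so the non-flat vectors contribute at most $n^{-9}$ to this expectation. The two error terms sum to at most $2 n^{-8} \leq 1/(8 b^2)$, and the first bound follows from Proposition~\ref{M-prop}. Since also $\| M g \|^2 \leq |A| \leq b k$, we get
\[
\frac{3k}{8 b^2} \leq \frac{k}{4 b^2} + b k \Pr( \text{$g$ is good} ),
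\]
which is the second bound.
\end{proof}

The walk is as follows; the rule for choosing $g$ will be specified later.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\State Set $y_v = 1$ for all $v \in V$, and let $I$ be a maximal independent set of $G$
\For{$t = 1, \dots, T$}
\State If all blocks are finished, exit the loop
\State Choose $g \in \{-1,1 \}^A$ and update $y \leftarrow y + \tau M g$, where $A, M$ are defined by the current state
\State Remove the dead vertices from $I$, and extend $I$ to a maximal independent set of $G[U]$
\EndFor
\State Return $U$
\end{algorithmic}
\caption{The walk}
\label{walk-alg}
\end{algorithm}

Dead vertices never move, so they stay dead. Likewise, finished blocks stay finished. To measure progress, we define
$$
\Psi = \sum_{\text{$W$ unfinished}} \Bigl( 4 b^2 - \sum_{v \in W} y_v^2 \Bigr).
$$
By Proposition~\ref{block-prop}(1), in a valid state each summand lies between $2 b^2$ and $4 b^2$. Consequently
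\begin{equation}
\label{psi-eqn}
2 b^2 k \leq \Psi \leq 4 b^2 k \leq 4 b n, \qquad \qquad \frac{\tau^2 k}{4 b^2} \geq \kappa \Psi.
\end{equation}

\begin{lemma}
\label{valid-lem}
As long as the vectors $g$ chosen by Algorithm~\ref{walk-alg} are flat, its state is valid. Furthermore, such a step from $y$ in direction $h = Mg$ changes $\Psi$ to a value
$$
\Psi' \leq \Psi - 2 \tau \ip{y}{h} - \tau^2 \| h \|^2.
$$
\end{lemma}
\begin{proof}
We use induction on the number of steps. A coordinate of $y$ moves only while it is positive, and by Eq.~(\ref{flat-eqn}) it moves by at most $\tau \lambda = \delta$. This shows (V1).

Initially $y(W) = b$ for each block $W$. This sum changes by at most $\tau \lambda/T = \delta/T$ per step while $W$ is unfinished, and does not change afterwards. This shows (V2).

A vertex leaves $I$ only by dying. So a vertex $u$ which is currently bound has been bound from the start, and has had a row in $B$ at every step. The quantity $\Delta y_u + y(N(u))$ was initially at most $2 \Delta$, and it has changed by at most $\delta/T$ per step. This shows (V3).

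Finally, $h$ is supported on the blocks which were unfinished before the step. The sum of their terms in $\Psi$ changes by exactly $-2 \tau \ip{y}{h} - \tau^2 \| h \|^2$. We obtain $\Psi'$ by then omitting the terms of the newly finished blocks, and these are positive by Proposition~\ref{block-prop}(1).
\end{proof}

We are now ready to analyze the basic algorithm.
\begin{theorem}
\label{basic-thm}
Given a $b$-regular partition with $b \geq 2 \Delta + 1$ and non-negative weights $w$, the task of finding an independent transversal of weight at least $w(V)/(b+1)$ is $b$-fast.
\end{theorem}
\begin{proof}
We may rescale so that $w(V) = 1$; if $w = 0$ we use uniform weights instead. Let $y^t$ and $\Psi_t$ denote the values after $t$ steps, and let $\gamma_t = \delta (1+\kappa)^t/\Psi_0$. At step $t$ of Algorithm~\ref{walk-alg} we choose a good vector $g$. Since $-g$ is also good, we can arrange that $h = Mg$ satisfies
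$$
\ip{ 2 \gamma_t y^{t-1} + w }{h} \geq 0.
$$
Lemma~\ref{valid-lem} and Eq.~(\ref{psi-eqn}) give $\Psi_t \leq (1-\kappa) \Psi_{t-1} - 2 \tau \ip{y^{t-1}}{h}$. As $(1-\kappa) \gamma_t \leq \gamma_{t-1}$, we get
\begin{align*}
\gamma_t \Psi_t - \ip{w}{y^t} &\leq \gamma_{t-1} \Psi_{t-1} - \ip{w}{y^{t-1}} - \tau \ip{2 \gamma_t y^{t-1} + w}{h} \\
&\leq \gamma_{t-1} \Psi_{t-1} - \ip{w}{y^{t-1}}.
\end{align*}
This quantity starts at $\delta - 1$, so at all times
\begin{equation}
\label{pot-eqn}
\ip{w}{y^t} \geq 1 - \delta + \gamma_t \Psi_t.
\end{equation}

Suppose some block is unfinished after $T$ steps. Then Eqs.~(\ref{T-eqn}) and (\ref{psi-eqn}) give
$$
\gamma_T \Psi_T \geq \delta \cdot 32 n^2 \cdot \frac{2 b^2}{4 b n} = 4n.
$$
On the other hand, $\ip{w}{y^T} \leq \max_v y^T_v \leq b + 1/4 < 4n$, which contradicts Eq.~(\ref{pot-eqn}). So all blocks finish, and the output $U$ is an IT by Proposition~\ref{block-prop}(2). For the final vector $y$, Eq.~(\ref{pot-eqn}) gives $1 - \delta \leq \ip{w}{y} \leq (b + 1/4) w(U)$. Since $(1-\delta)(b+1) \geq b + 1/4$, we have $w(U) \geq 1/(b+1)$.

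It remains to check the complexity. The coordinates of $y$ are always integer multiples of $\tau b^{-2R}$, and all the arithmetic can be done exactly on numbers with $\poly(b, \log n)$ bits. There are at most $T$ steps. To extend $I$, we compute a maximal independent set among the live vertices which are neither in $I$ nor adjacent to $I$. So we only need to explain how to find a good vector.

For the deterministic algorithm, we compute $M$ and $BM$ explicitly and apply Lemma~\ref{sign-lem}. By Proposition~\ref{good-prop}, the support of the resulting distribution contains a good vector. We check all of its elements in parallel.

For the randomized algorithm, we never form $M$. The matrix $B$ has $O(bn)$ non-zero entries, and $Mg$ can be computed by $R$ multiplications with $B$ and $B^{\top}$. Thus we can check whether a given $g$ is good in $\poly(b, \log n)$ time and $n \poly(b, \log n)$ work. We try uniformly random vectors until we succeed, which by Proposition~\ref{good-prop} takes at most $8 b^3$ attempts in expectation.
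\end{proof}

\section{Reducing the block size}
\label{reduce-sec}
To prove Theorem~\ref{main-thm}, we reduce to blocks of size $O(\eps^{-2} \log n)$. We use the standard method of rounding one bit at a time \cite{bs, mnn}.

\begin{proposition}
\label{round-prop}
Let $b$ be the least power of four with $b \geq 144 \lambda^2/\eps^2$. Given weights $w$ and a fractional transversal $x$ of load at most $1/2 - \eps$, it is $(1/\eps)$-fast to find a fractional transversal $x'$ such that:
\begin{enumerate}
\item every entry of $x'$ is a multiple of $1/b$;
\item $x'$ has load at most $1/2 - \eps/2$;
\item $\ip{w}{x'} \geq \ip{w}{x}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $L = \lceil \log (4n/\eps) \rceil$. We first round every entry down to a multiple of $2^{-L}$, and in each block we give the removed mass to a vertex of maximum weight. This does not decrease $\ip{w}{x}$, and it increases the load by at most $n 2^{-L} \leq \eps/4$.

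We then perform a round for each integer $j$ with $\log b < j \leq L$, in decreasing order. At the start of round $j$, all entries are multiples of $2^{-j}$. Call $u$ \emph{odd} if $2^j x_u$ is odd. Each block has an even number of odd vertices, and we group them arbitrarily into ordered pairs $p = (u,u')$. For each vertex $v$, define a vector $a_v$ indexed by the pairs as
\begin{equation}
\label{pair-eqn}
a_v(p) = \mathbf 1_{u \in N(v)} - \mathbf 1_{u' \in N(v)}.
\end{equation}
As long as the load is at most one, $v$ has at most $2^j$ odd neighbors. So the vectors $2^{-\lceil j/2 \rceil} a_v$ form a test family. We find a flat vector $g$, and for each pair $p = (u,u')$ we add $2^{-j} g_p$ to $x_u$ and subtract it from $x_{u'}$. Replacing $g$ by $-g$ if necessary, we ensure that $\ip{w}{x}$ does not decrease.

The result is a fractional transversal whose entries are multiples of $2^{-(j-1)}$. Each sum $x(N(v))$ changes by $2^{-j} \ip{a_v}{g} \leq \lambda 2^{-\lfloor j/2 \rfloor}$. The total increase in the load over all rounds is therefore at most
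$$
\lambda \sum_{j > \log b} 2^{-\lfloor j/2 \rfloor} = \frac{3 \lambda}{\sqrt b} \leq \eps/4.
$$
In particular, the load stays at most $1/2 - \eps/2$ throughout.
\end{proof}

As in \cite{ghh}, we make up for the small loss of weight in the basic algorithm by favoring the heavier vertices in advance.

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Obtain $x'$ from Proposition~\ref{round-prop}. Form a graph $G'$ with $b x'_v$ copies of each vertex $v$, where copies of $u$ and $v$ are adjacent if and only if $uv \in E$. Each copy inherits the block and weight of its original. An IT of $G'$ yields an IT of $G$ with the same weight.

The graph $G'$ has at most $bn$ vertices, its partition is $b$-regular, and its total weight is $b \ip{w}{x'}$. Its degrees are at most $b (1/2 - \eps/2) \leq b/2 - 1$. So it suffices to find an IT of $G'$ with at least $1/b$ times the total weight. This goal is unaffected if we add a constant to all weights in a block. Hence we may assume that the minimum weight in each block of $G'$ is zero.

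Now discard one vertex of weight zero from each block. The total weight is unchanged and the blocks have size $b - 1 = 2(b/2 - 1) + 1$. Theorem~\ref{basic-thm}, with $b-1$ in place of $b$ and $bn$ in place of $n$, gives the required IT. Since $b = O(\eps^{-2} \log n)$, the whole task is $(1/\eps)$-fast.
\end{proof}

\begin{corollary}
\label{exact-cor}
Given a fractional transversal of load at most $1/2$, we can find an independent transversal in deterministic polynomial time. In particular, this holds if all blocks have size at least $2 \Delta$.
\end{corollary}
\begin{proof}
Let $\eta = 1/(2 |\mathcal V|)$. Multiply $x$ by $1 - \eta$, and add to each block a new vertex with no neighbors and with mass $\eta$. The load is now at most $1/2 - \eta/2$. Give weight $-1$ to the new vertices and weight $0$ to the others. Theorem~\ref{main-thm}(1), simulated sequentially, finds in polynomial time an IT of weight at least $-1/2$. It cannot contain a new vertex.
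\end{proof}

\section{The distributed algorithm}
\label{dist-sec}
The algorithms above consult global quantities when they choose a vector $g$. If we do not care about weights, this is unnecessary.

\begin{proposition}
\label{blind-prop}
In the setting of Section~\ref{walk-sec}, suppose Algorithm~\ref{walk-alg} chooses each $g$ uniformly at random. Then it returns an independent transversal with probability $1 - O(1/n)$.
\end{proposition}
\begin{proof}
If the walk stops early, we regard its state as constant from then on. Let $F_t$ be the event that all vectors chosen up to step $t$ are flat. On $F_t$ the state after step $t$ is valid. By Lemma~\ref{sign-lem}, the event $F_T$ fails with probability at most $T n^{-10}$. This is $O(1/n)$, since $T = O(b^6 \log^2 n)$ and $b \leq n$.

Condition on a history in $F_{t-1}$ with an unfinished block. Flatness is invariant under $g \mapsto -g$, so $\bE[ \ip{y}{Mg} \mathbf 1_{\text{$g$ flat}} ] = 0$. Lemma~\ref{valid-lem}, Proposition~\ref{good-prop} and Eq.~(\ref{psi-eqn}) now give
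$$
\bE[ \Psi_t \mathbf 1_{\text{$g$ flat}} ] \leq \Psi_{t-1} - \frac{3 \tau^2 k}{8 b^2} \leq (1-\kappa) \Psi_{t-1}.
$$
If all blocks are finished then $\Psi$ remains zero. So by Eqs.~(\ref{T-eqn}) and (\ref{psi-eqn}) we have
$$
\bE[ \Psi_T \mathbf 1_{F_T} ] \leq (1-\kappa)^T \Psi_0 \leq \frac{4 b n}{32 n^2}.
$$
On $F_T$, an unfinished block forces $\Psi_T \geq 2 b^2$. By Markov's inequality, the probability that $F_T$ holds and some block is unfinished is at most $1/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dist-thm}]
We first run the procedure of Proposition~\ref{round-prop} with $w = 0$ and with uniformly random signs. Each leader can do this for its own block. There are $O(\log n)$ sign vectors, and by Lemma~\ref{sign-lem} they are all flat with probability $1 - O(1/n)$.

We then run the walk of Proposition~\ref{blind-prop} on the graph $G'$ from the proof of Theorem~\ref{main-thm}, with $bn$ in place of $n$. Each vertex simulates its own copies, of which there are at most $b$. The row of $B$ for a bound vertex is handled by that vertex, and the row for a block is handled by its leader. Thus setting up $B$, or multiplying a vector by $B$ or $B^{\top}$, takes a constant number of exchanges of $\poly(b, \log n)$ bits per link. A step consists of $2R$ such multiplications and one call to Luby's algorithm. There is no need to detect termination, as finished blocks simply do nothing. We choose the failure probability of Luby's algorithm small enough for a union bound over all calls. In total we use $\poly(b, \log n) = \poly(\log n, 1/\eps)$ rounds.
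\end{proof}

\section{Strong coloring}
\label{strong-sec}
We follow the plan of \cite{harris}: small blocks are handled by the recoloring step of \cite{abz}, and large blocks are repeatedly split in half. We may assume $\eps \leq 1$.

\begin{proposition}
\label{small-prop}
Given a $b$-regular partition with $\Delta/b \leq 1/3 - \eps/24$, finding a strong coloring is $(b/\eps)$-fast.
\end{proposition}
\begin{proof}
We maintain a proper partial coloring with $b$ colors, in which no color appears twice in a block. Initially no vertex is colored. Suppose there are $r > 0$ uncolored vertices. A block lacks as many colors as it has uncolored vertices, so some color $c$ is lacking in at least $r/b$ blocks.

For each block $W$ which has a vertex $u_W$ of color $c$, we forbid those vertices of $W$ whose color appears on $N(u_W)$. At most $\Delta$ vertices of $W$ are forbidden. Let $x$ be uniform on the non-forbidden vertices of each block. Its load is at most $\Delta/(2b/3) \leq 1/2 - \eps/16$. Give weight one to the uncolored vertices in blocks which lack $c$, and weight zero to all other vertices. Applying Theorem~\ref{main-thm} to the non-forbidden vertices gives an IT $\{ v_W : W \in \mathcal V \}$ of weight at least $r/b^2$.

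Give color $c$ to every $v_W$. Whenever $u_W$ exists and differs from $v_W$, give $u_W$ the former color of $v_W$, or leave it uncolored if $v_W$ had none. The new class of color $c$ is independent. A vertex $u_W$ which enters another class has no neighbor among the former members of that class, because $v_W$ was not forbidden. Also, the vertices $u_W$ are pairwise non-adjacent. So the new coloring is proper, and still no color appears twice in a block.

The number of uncolored vertices drops by the weight of the IT, and so becomes at most $(1 - b^{-2}) r$. After $O(b^2 \log n)$ iterations all vertices are colored.
\end{proof}

\begin{proposition}
\label{split-prop}
Given a $b$-regular partition with $b \geq 4$ and $\Delta \leq b/3$, it is $1$-fast to construct a subgraph $G'$ with a $b'$-regular partition, where $b' = \lfloor b/2 \rfloor$, such that:
\begin{enumerate}
\item the maximum degree $\Delta'$ of $G'$ satisfies $\Delta'/b' \leq \Delta/b + 4 \lambda/\sqrt{b}$;
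\item a strong coloring of $G'$ gives a strong coloring of $G$ by relabeling.
\end{enumerate}
\end{proposition}
\begin{proof}
If $b$ is odd, we use Theorem~\ref{main-thm} to remove an IT, which becomes a color class of its own. We group the remaining vertices of each block into pairs $p = (u,u')$, and define $a_v$ by Eq.~(\ref{pair-eqn}). The vectors $a_v/\lceil \sqrt b \rceil$ form a test family; let $g$ be a flat vector. Assign the sign $g_p$ to $u$ and the sign $-g_p$ to $u'$. We form $G'$ by keeping the edges whose endpoints have the same sign, and we split each block in two according to sign. Given a strong coloring of $G'$, we label each of its vertices by its color and its sign. This shows (2).

The numbers of positive and negative neighbors of $v$ differ by $|\ip{a_v}{g}| \leq \lambda (\sqrt b + 1)$. Since $b' \geq (b-1)/2$, we have
\[
\frac{\Delta'}{b'} \leq \frac{\Delta + \lambda (\sqrt b + 1)}{b-1} \leq \frac{\Delta}{b} + \frac{1}{b-1} + \frac{\lambda}{\sqrt b - 1} \leq \frac{\Delta}{b} + \frac{4 \lambda}{\sqrt b}. \qedhere
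\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strong-thm}]
Initially $\Delta/b \leq 1/(3+\eps) \leq 1/3 - \eps/12$. We apply Proposition~\ref{split-prop} for as long as the block size is at least $b_0 = (336 \lambda/\eps)^2$. The block size at least halves in each round. So there are $O(\log n)$ rounds, and the ratio of degree to block size increases in total by at most
$$
\frac{4 \lambda}{\sqrt{b_0}} \sum_{i \geq 0} 2^{-i/2} \leq \frac{14 \lambda}{\sqrt{b_0}} = \frac{\eps}{24}.
$$
Thus the ratio never exceeds $1/3 - \eps/24$. The final block size is less than $b_0 = O(\eps^{-2} \log n)$, and we finish with Proposition~\ref{small-prop}.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{sign-lem}}
\label{sign-app}
An \emph{automaton} reads the coordinates of a sign vector once, in a fixed order, and its transitions may depend on the position being read. A distribution \emph{fools} it to error $\zeta$ if the probability of each final state is within $\zeta$ of its probability under the uniform distribution. We use the following quantitative form of Nisan's construction.

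\begin{theorem}[\cite{harris-bil}; see also {\cite[Appendix C]{harris}}]
\label{fool-thm}
Suppose we are given $q$ automata, each with at most $S$ states, which read the same $n$ signs in the same order. Let $\phi = \max \{ q, S, n, 1/\zeta \}$. A distribution of support size $\poly(\phi)$ which fools all of them to error $\zeta$ can be constructed deterministically in $\polylog(\phi)$ time with $\poly(\phi)$ processors.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{sign-lem}]
For each test $a$, let $\tilde a$ be obtained by rounding every entry toward zero to a multiple of $1/n$. Then $\| \tilde a \| \leq 1$, and $| \ip{a - \tilde a}{g} | \leq 1$ for all $g$. The partial sums of $\ip{\tilde a}{g}$ are multiples of $1/n$ in $[-n,n]$. So an automaton with $O(n^2)$ states decides whether $|\ip{\tilde a}{g}| > \lambda - 1$. Since $\lambda - 1 \geq 7 \sqrt{\log n}$, Hoeffding's inequality shows that under the uniform distribution this event has probability at most
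$$
2 e^{-(\lambda-1)^2/2} \leq 2 n^{-24} \leq \zeta, \qquad \text{where $\zeta = n^{-11}/6$.}
$$
For each pair $u \neq v$, an automaton with $O(1)$ states decides whether $g_u = g_v$.

Consider any distribution which fools all these automata to error $\zeta$. The probability that $g$ is not flat is at most $3 n \cdot 2 \zeta = n^{-10}$, and $|\bE[g_u g_v]| = |2 \Pr(g_u = g_v) - 1| \leq 2 \zeta$. So it is admissible. This applies both to the uniform distribution and to the distribution given by Theorem~\ref{fool-thm}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abm} R. Aharoni, E. Berger, R. Meshulam. Eigenvalues and homology of flag complexes and vector representations of graphs. \emph{Geometric and Functional Analysis} 15 (2005).

\bibitem{abz} R. Aharoni, E. Berger, R. Ziv. Independent systems of representatives in weighted graphs. \emph{Combinatorica} 27 (2007).

\bibitem{alon} N. Alon. The linear arboricity of graphs. \emph{Israel Journal of Mathematics} 62 (1988).

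\bibitem{annamalai} C. Annamalai. Finding perfect matchings in bipartite hypergraphs. \emph{Combinatorica} 38 (2018).

\bibitem{bansal} N. Bansal. Constructive algorithms for discrepancy minimization. \emph{Proc. FOCS} (2010).

\bibitem{bf} J. Beck, T. Fiala. ``Integer-making'' theorems. \emph{Discrete Applied Mathematics} 3 (1981).

\bibitem{bs} J. Beck, J. Spencer. Integral approximation sequences. \emph{Mathematical Programming} 30 (1984).

\bibitem{bissacot} R. Bissacot, R. Fern\'{a}ndez, A. Procacci, B. Scoppola. An improvement of the Lov\'{a}sz Local Lemma via cluster expansion. \emph{Combinatorics, Probability and Computing} 20 (2011).

\bibitem{bes} B. Bollob\'{a}s, P. Erd\H{o}s, E. Szemer\'{e}di. On complete subgraphs of $r$-chromatic graphs. \emph{Discrete Mathematics} 13 (1975).

\bibitem{ghh} A. Graf, D. G. Harris, P. Haxell. Algorithms for weighted independent transversals and strong colouring. \emph{Proc. SODA} (2021); arXiv:1907.00033.

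\bibitem{gh} A. Graf, P. Haxell. Finding independent transversals efficiently. \emph{Combinatorics, Probability and Computing} 29 (2020).

\bibitem{gktw} C. Groenland, T. Kaiser, O. Treffers, M. Wales. Graphs of low average degree without independent transversals. \emph{Journal of Graph Theory} 102 (2023).

\bibitem{harris-lop} D. G. Harris. Lopsidependency in the Moser--Tardos framework: beyond the Lopsided Lov\'{a}sz Local Lemma. \emph{ACM Transactions on Algorithms} 13 (2016).

\bibitem{harris-bil} D. G. Harris. Deterministic parallel algorithms for bilinear objective functions. \emph{Algorithmica} 81 (2019).

\bibitem{harris} D. G. Harris. Deterministic algorithms for the Lov\'{a}sz Local Lemma: simpler, more general, and more parallel. \emph{Proc. SODA} (2022); arXiv:1909.08065.

\bibitem{hax95} P. Haxell. A condition for matchability in hypergraphs. \emph{Graphs and Combinatorics} 11 (1995).

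\bibitem{hax01} P. Haxell. A note on vertex list colouring. \emph{Combinatorics, Probability and Computing} 10 (2001).

\bibitem{hax08} P. Haxell. An improved bound for the strong chromatic number. \emph{Journal of Graph Theory} 58 (2008).

\bibitem{lm} S. Lovett, R. Meka. Constructive discrepancy minimization by walking on the edges. \emph{SIAM Journal on Computing} 44 (2015).

\bibitem{luby} M. Luby. A simple parallel algorithm for the maximal independent set problem. \emph{SIAM Journal on Computing} 15 (1986).

\bibitem{mtw} J. Mestre, L. K. Trinh, A. Wirth. Rounding the ball LP for fair max-min diversification. arXiv:2609.34269 (2026).

\bibitem{mt} R. Moser, G. Tardos. A constructive proof of the general Lov\'{a}sz Local Lemma. \emph{Journal of the ACM} 57 (2010).

\bibitem{mnn} R. Motwani, J. Naor, M. Naor. The probabilistic method yields deterministic parallel algorithms. \emph{Journal of Computer and System Sciences} 49 (1994).

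\bibitem{nisan} N. Nisan. $RL \subseteq SC$. \emph{Computational Complexity} 4 (1994).

\bibitem{sivakumar} D. Sivakumar. Algorithmic derandomization via complexity theory. \emph{Proc. STOC} (2002).

\bibitem{szabo} T. Szab\'{o}, G. Tardos. Extremal problems for transversals in graphs with bounded degree. \emph{Combinatorica} 26 (2006).

\end{thebibliography}

\end{document}
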